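# RNA Secondary Structures: Static Bounds on Glassy Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of random RNA of length $L\le120$ indicate that the flat-histogram tunneling time $\tau$ grows subexponentially and is governed by the degeneracies of the lowest levels. We give a rigorous theory for all lengths. With high probability, every energy barrier of a random sequence is $O(\sqrt{L\ln L})$, and the Metropolis algorithm relaxes in time $\exp(L^{1/2+o(1)})$ at every fixed temperature. The flat-histogram walker comes within $L^{1/2+\eta}$ of the ground-state energy in subexponential time, for every fixed $\eta>0$. For the exact ground state we prove $\rho\le\tau\le(L\rho)^{C\sqrt{L\ln L}}$, where $\rho$ is a ratio of level degeneracies. Randomness is essential: there are sequences with $\rho\propto L^2$ whose round-trip time is exponential for every choice of energy weights. The power law $\tau\sim L^7$ fitted to the simulations is neither proved nor refuted.

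## 1 Introduction

How much of the slow dynamics of a disordered system can be deduced from its equilibrium properties? RNA secondary structures are a good place to ask, because the model is frustrated and yet its density of states can be computed exactly [2].

Wolfsheimer, Burghardt, Mann and Hartmann [1] used this to study Monte Carlo (MC) algorithms that insert or remove one base pair at a time. For $L\le120$ they found a flat-histogram tunneling time growing roughly as $L^7$, and concluded that exponential growth is excluded. They also found that this time is strongly correlated with the ratio $g(E_1)/g(E_0)$ of first excited states to ground states, which typically grew as $L^{2.1}$. These conclusions rest on fits and correlation coefficients.

Here we prove the following for the same model and the same moves.

- **Random sequences equilibrate subexponentially.** Their barriers are $O(\sqrt{L\ln L})$. The Metropolis relaxation time, and the flat-histogram time to reach any fixed fraction (below one) of the maximal number of pairs, are at most $\exp(L^{1/2+o(1)})$. No further hypothesis is needed (Theorem 7 and Corollary 8).
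- **The density of states bounds the tunneling time from both sides.** For a random sequence, tunneling to the exact ground state can be exponentially slow only if the degeneracy increases exponentially within the lowest $L^{3/4}$ levels (Corollary 8).
- **This is a consequence of disorder.** There are sequences with $g(E_1)/g(E_0)\propto L^2$, and no larger ratio between neighboring levels, on which every energy-weighted ensemble has an exponential round-trip time (Theorem 9).
- **Large barriers are rare, with a tail bounded on both sides** (Theorem 10).

Two limitations should be clear. Our upper bounds are stretched exponentials, so they do not establish the fitted exponent 7. Also, the bound for the exact ground state contains a static ratio, which can be computed in polynomial time but for which we prove no subexponential bound.

To our knowledge, these are the first subexponential bounds for this dynamics on random four-letter sequences. Morgan and Higgs [5] estimated numerically that barriers between ground states grow as $L^{1/2}$. We prove this as an upper bound, up to a factor $\sqrt{\ln L}$. Mathieson and Condon [6] showed that particular four-letter sequences have linear barriers. The polynomial mixing bound of [7] concerns a different chain, which has no sequence disorder. The ground-state bottleneck of flat-histogram sampling was observed for spin glasses in [3] and analyzed in [4]. Our lower bound $\tau\ge\rho$ is an elementary rigorous form of it.

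The proofs use several earlier ideas. Pinching free energies are due to Bundschuh and Hwa [8]. Convergence and concentration of the ground-state energy, without a hairpin constraint, were proved by Gadgil and Krishnapur [9]. Our finite-size estimate is modeled on Alexander's bound for longest common subsequences [10]. The spectral gap argument combines overlapping decompositions [11] with balanced cuts, which have been used for triangulations [12]. Comparing a broad ensemble with a family of canonical ones goes back at least to [13].

Section 2 treats the statics and Section 3 defines the algorithms. Section 4 bounds their convergence by pinching free energies. Section 5 relates tunneling to the density of states and treats hard instances.

## 2 RNA secondary structure

### 2.1 Model and density of states

Let $R\in\{A,C,G,U\}^L$ with $L\ge2$. Fix $h\ge1$; the choice in [1] is $h=2$. A pair $(i,j)$ is *possible* if $j-i\ge h$ and its letters are A and U, or C and G. Let $K\le L^2/2$ be the number of possible pairs. We assume $K\ge1$, since otherwise nothing moves.

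A *structure* $S$ is a set of disjoint, non-crossing possible pairs, and its energy is $-|S|$. There are at most $3^L$ structures. Let $g_m$ be the number with $m$ pairs, and let $M$ be the largest $m$ that occurs. For $0\le k<M$ define

$$
\mathcal A_k=\{S:|S|\ge M-k\},\qquad \sigma_k=\frac{|\mathcal A_k|}{g_M},\qquad
\rho=\max\Big\{1,\ \max_{1\le j\le M}\Big(\frac{g_{M-j}}{g_M}\Big)^{1/j}\Big\}.
$$

Thus $\mathcal A_0$ is the set of ground states. The term $j=1$ in $\rho$ is the ratio $g(E_1)/g(E_0)$ of [1]. All these quantities follow from the exact density of states.

A *random sequence* has independent letters with a common, arbitrary law. Constants $C$ depend only on $h$ and may change from line to line. We write $\beta^+=\max(\beta,0)$.

### 2.2 Pinching free energies

For $I\subset\{1,\dots,L\}$, consider the structures whose pairs all lie in $I$, and put

$$
Z_\beta(I)=\sum_S e^{\beta|S|},\qquad F_\beta(I)=\ln Z_\beta(I),\qquad \pi_{\beta,I}(S)=e^{\beta|S|}/Z_\beta(I).
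$$

We omit $I$ when it is the whole sequence. A *block* of $I$ is a set of consecutive elements of $I$. A subset $J\subset I$ is *closed* in $S$ if no pair joins $J$ to $I\setminus J$. Conditioning on a block $J$ being closed gives the product measure $\pi_{\beta,J}\otimes\pi_{\beta,I\setminus J}$.

**Lemma 1.** *If $n=|I|\ge6$, every structure on $I$ has a closed block $J$ with $n/3\le|J|\le2n/3$.*

*Proof.* Take a minimal closed block of size at least $n/3$. If its two ends are paired with each other, deleting them leaves a closed block, so $|J|<n/3+2\le2n/3$. Otherwise $J$ splits into two smaller closed blocks, each of size less than $n/3$. ∎

Define the pinching free energy

$$
\Pi_\beta(I)=\max\Big[F_\beta(I)-\sum_t F_\beta(I_t)\Big]\ge0,
$$

where the maximum is over partitions of $I$ into at most five blocks $I_t$. For any such partition, all blocks are closed with probability at least $e^{-\Pi_\beta(I)}$.

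Let $\mathcal I_d$ consist of the unions of at most $d+1$ intervals with total size at most $(2/3)^dL$. With $D=\lceil\log_{3/2}L\rceil$, put

$$
\Pi^*_\beta=\sum_{d=0}^{D-1}\ \max_{I\in\mathcal I_d}\Pi_\beta(I).
$$

### 2.3 Free energy of a random sequence

**Lemma 2.** *There is a number $f(\beta)$, depending also on $h$ and the letter law, with the following property. Let $I$ be a union of $r$ intervals whose letters are independent with that law. For $t\ge\ln(L+1)$ and $b=\beta^++\ln(L+1)$,*

$$
\mathbb P\Big(\big|F_\beta(I)-|I|f(\beta)\big|>b\big(C\sqrt{|I|t}+hr\big)\Big)\le2e^{-2t}.
$$

*Proof.* We suppress $\beta$ and put $b_n=\beta^++\ln(n+1)$.

*Local changes.* For $|I|=n$ and $i\in I$, removing the pair at $i$ shows that

$$
Z(I\setminus\{i\})\le Z(I)\le(1+ne^\beta)Z(I\setminus\{i\}).
$$

So deleting a position, or changing its letter, changes $F$ by at most $b_n$.

Let $R_I$ be the word obtained by reading the letters of $I$ consecutively. A pair that is possible in $I$ but not in $R_I$ must start at one of the last $h-1$ elements of $I$ before a gap. Deleting those elements gives

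$$
F(R_I)\le F(I)\le F(R_I)+hrb_n. \tag{1}
$$

We use the bounded differences inequality [14]. If $X$ is a function of $n$ independent variables, each of which changes it by at most $c$, then $\mathbb E e^{\lambda(X-\mathbb EX)}\le e^{\lambda^2nc^2/8}$. Consequently,

$$
\mathbb P\big(|X-\mathbb EX|>c\sqrt{nt}\big)\le2e^{-2t},
$$

and the expected maximum of $N$ such functions exceeds their largest mean by at most $c\sqrt{(n/2)\ln N}$.

*Finite-size corrections.* Let $a_n$ be the mean of $F$ for a random word of length $n$. Concatenation gives $a_{m+n}\ge a_m+a_n$, and $0\le a_n\le n(\beta^+/2+\ln3)$. Hence $f=\lim a_n/n$ exists, and $\delta_n=nf-a_n$ is nonnegative and subadditive. By (1) and concentration, it remains to prove

$$
\delta_n\le Cb_n\sqrt{n\ln(n+1)}. \tag{2}
$$

For a word of length $n\ge6$, Lemma 1 gives $Z\le\sum_J Z(J)Z(J^c)$, with at most $n^2$ terms. Bound the sum by $n^2$ times its largest term, and apply (1) and the estimate for maxima. This yields

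$$
\delta_n\ge\min_{n/3\le m\le2n/3}(\delta_m+\delta_{n-m})-\varepsilon_n,\qquad \varepsilon_n=Cb_n\sqrt{n\ln n}.
$$

Put $\eta_n=\min_{1\le m\le n}\delta_m/m$, which decreases to zero. If $n<N\le3n/2$, both parts of a balanced cut of $N$ have size at most $n$, so $\delta_N\ge N\eta_n-\varepsilon_N$. Therefore

$$
\eta_{\lfloor3n/2\rfloor}\ge\eta_n-\max_{n<N\le3n/2}\varepsilon_N/N.
$$

Iterate this inequality. The lengths grow by a factor of at least $4/3$ at each step, and $b_N\le b_n+\ln(N/n)$. Summing the errors gives $\eta_n\le Cb_n\sqrt{(\ln n)/n}$, uniformly in $\beta$.

Choose $m\le n$ attaining $\eta_n$, and write $n=qm+s$ with $0\le s<m$. Then $s<n/2$, and subadditivity gives $\delta_n\le n\eta_n+\delta_s$. Repeating this for $s$ produces a geometric series. The final remainder, of length at most five, contributes at most $5f\le Cb_n$. This proves (2). ∎

**Proposition 3.** *Let $u\ge\ln L$. With probability at least $1-e^{-u}$, a random sequence satisfies*

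$$
\Pi^*_\beta\le C(\beta^++\ln L)\sqrt{Lu}\qquad\text{for all }|\beta|\le2L.
$$

*Proof.* There are at most $(L+1)^{2r}$ sets consisting of $r$ maximal intervals. Apply Lemma 2 to each, with $t=(r+3)\ln(L+1)+u$, at the $4L^2+1$ multiples of $1/L$ in $[-2L,2L]$. The total failure probability is at most $10L^3(L+1)^{-6}e^{-2u}\le e^{-u}$. Since $r\le|I|$, outside this event we have

$$
\big|F_\beta(I)-|I|f(\beta)\big|\le Cb\sqrt{r|I|u}
$$

for all these sets and temperatures. The terms proportional to $f$ cancel in $\Pi_\beta(I)$. Hence, for $I\in\mathcal I_d$,

$$
\Pi_\beta(I)\le Cb\sqrt{(d+1)(2/3)^dLu}.
$$

The function $\Pi_\beta(I)$ is $L$-Lipschitz in $\beta$, so moving off the grid adds at most one. Summing over $d$ proves the claim. ∎

## 3 Monte Carlo methods

### 3.1 Moves and time scales

Fix positive weights $w_0,\dots,w_M$. One step selects one of the $K$ possible pairs uniformly and proposes to insert or remove it. If the result $S'$ is a structure, it is accepted with probability $\min(1,w_{|S'|}/w_{|S|})$.

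The Metropolis algorithm has $w_m=e^{\beta m}$, and the flat-histogram walker has $w_m=1/g_m$. The optimized ensemble [15] is another choice of weights. We count attempted steps. A step of the semi rejection-free scheme of [1] represents on average between one and $K$ attempts, so the distinction costs only a polynomial factor.

Let $\tau_k$ be the mean time for the flat-histogram walker to go from the empty structure $\emptyset$ to $\mathcal A_k$. The *tunneling time* is $\tau=\tau_0$. Let $\tau_k^{\rm rt}(w)$ be the mean time to go from $\emptyset$ to $\mathcal A_k$ and back with weights $w$. A *relaxation time* is the inverse of the spectral gap $1-\lambda_2$.

The *barrier* $B$ is the least nonnegative integer such that every structure $S$ can be transformed into every ground state through structures with at least $|S|-B$ pairs. In particular, it bounds all barriers between ground states.

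### 3.2 Flat-histogram and optimized ensembles

For a function $\varphi$ on structures, put

$$
\mathcal E_w(\varphi)=\sum_{\{S,S'\}}\min(w_{|S|},w_{|S'|})\,[\varphi(S)-\varphi(S')]^2,
$$

where the sum is over structures differing by one pair. Let $\kappa_k(w)$ be its minimum subject to $\varphi(\emptyset)=0$ and $\varphi=1$ on $\mathcal A_k$. Put $W=\sum_m g_mw_m$.

We use standard facts about reversible chains [16]. An excursion from $\emptyset$ has mean length $W/w_0$. By the Dirichlet principle, it visits $\mathcal A_k$ with probability $\kappa_k(w)/(Kw_0)$. Counting excursions up to the first successful one, and using Wald's identity, gives

$$
\tau_k^{\rm rt}(w)=\frac{KW}{\kappa_k(w)},\qquad
\frac K{\kappa_k({\rm flat})}\le\tau_k\le\frac{K(M+1)}{\kappa_k({\rm flat})}. \tag{3}
$$

**Lemma 4.** *For every sequence and all weights, $\tau_k^{\rm rt}(w)\ge K/\kappa_k({\rm flat})$. Moreover, $\tau\ge\rho$ and $\tau_0^{\rm rt}(w)\ge\rho$.*

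*Proof.* Normalize the weights so that $W=1$. Then $w_m\le1/g_m$, so $\kappa_k(w)\le\kappa_k({\rm flat})$, and (3) gives the first claim.

Exactly $mg_m$ edges join levels $m-1$ and $m$. The indicator of $|S|\ge m$ therefore shows that $\kappa_0({\rm flat})\le mg_m/g_{m-1}$. Since $K\ge m$, both times are at least $g_{m-1}/g_m$ for every $m\ge1$. They are also at least one, and hence at least $\rho$. ∎

In particular, optimizing the weights can shorten the flat-histogram round trip by at most a factor $M+1$.

## 4 Analysis of convergence

### 4.1 Canonical ensemble

Let $\mathcal E_{\beta,I}$ be the form above for structures on $I$, with weights $\pi_{\beta,I}$. Let $\gamma_\beta(I)$ be the least constant such that

$$
\operatorname{Var}_{\pi_{\beta,I}}\varphi\le\gamma_\beta(I)\,\mathcal E_{\beta,I}(\varphi)\qquad\text{for all }\varphi.
$$

The Metropolis relaxation time of the whole sequence is $K\gamma_\beta$.

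**Theorem 5.** *For every sequence and every real $\beta$,*

$$
\ln\gamma_\beta\le\Pi^*_\beta+2\beta^++C\ln^2L.
$$

*Proof.* We suppress $\beta$. If $|I|\le5$, there are at most 21 structures, each with at most two pairs. Join each structure $S$ to $\emptyset$ by deletions. Every edge on this path has weight at least $e^{-2\beta^+}\pi_I(S)$. Cauchy–Schwarz gives $\gamma(I)\le42e^{2\beta^+}$.

Now let $n=|I|\ge6$, and write $\pi=\pi_I$ and $\mathcal E=\mathcal E_I(\varphi)$. For each block $J$ with $n/3\le|J|\le2n/3$, let $\mathcal C_J$ be the set of structures in which $J$ is closed. By Lemma 1, these sets cover the state space, and there are at most $n^2$ of them. Let $\gamma'$ be the maximum of $\gamma(J)$ and $\gamma(I\setminus J)$ over these blocks, and let $\varphi_J$ be the mean of $\varphi$ conditioned on $\mathcal C_J$.

The conditional measure is a product. The variance under a product measure is at most the sum of the expected variances in each factor. Hence

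$$
V_J:=\sum_{S\in\mathcal C_J}\pi(S)[\varphi(S)-\varphi_J]^2\le\gamma'\mathcal E.
$$

Two blocks $J,J'$ cut $I$ into at most five blocks. If all of those are closed, then so are $J$ and $J'$. Thus $\pi(\mathcal C_J\cap\mathcal C_{J'})\ge e^{-\Pi(I)}$. Comparing both means with $\varphi$ on this intersection gives

$$
(\varphi_J-\varphi_{J'})^2\le2e^{\Pi(I)}(V_J+V_{J'})\le4e^{\Pi(I)}\gamma'\mathcal E.
$$

Fix one block $J_0$. Then

$$
\operatorname{Var}_\pi\varphi\le\sum_S\pi(S)[\varphi(S)-\varphi_{J_0}]^2
\le\sum_J\big[2V_J+2(\varphi_J-\varphi_{J_0})^2\big]\le10n^2e^{\Pi(I)}\gamma'\mathcal E.
$$

If $I\in\mathcal I_d$, both $J$ and $I\setminus J$ belong to $\mathcal I_{d+1}$. Sets in $\mathcal I_D$ have at most one element. Induction on $d$ gives

$$
\ln\gamma\le\Pi^*+D\ln(10L^2)+\ln42+2\beta^+. \qquad ∎
$$

### 4.2 Flat-histogram ensemble

Put $\beta_0=-2\ln L$. For $0\le\bar\beta\le2L$, let $\Gamma(\bar\beta)$ be the maximum of one and all $\gamma_\beta$ with $\beta_0\le\beta\le\bar\beta$. Two choices of temperature will be useful:

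$$
\pi_{\beta_0}(\emptyset)\ge\tfrac12,\qquad \pi_{\ln(2\rho)}(\mathcal A_0)\ge\tfrac12. \tag{4}
$$

The first follows from $Z_{\beta_0}\le(1+L^{-2})^K<2$. The second follows from $\sum_{j\ge1}g_{M-j}(2\rho)^{-j}\le g_M$. Note also that $\ln(2\rho)\le2L$.

**Proposition 6.** *For every sequence, $0\le k<M$ and $0\le\bar\beta\le2L$,*

$$
\tau_k\le\tau_k^{\rm rt}({\rm flat})\le\frac{2L^7\,\Gamma(\bar\beta)}{\pi_{\bar\beta}(\mathcal A_k)}.
$$

*The relaxation time $t_{\rm flat}$ of the flat-histogram walker is at most $2L^{10}\,\Gamma(\ln(2\rho))^2$.*

*Proof.* At every temperature, $\pi_\beta(S)\le1/g_{|S|}$. Hence $\mathcal E_\beta\le\mathcal E_{\rm flat}$, and

$$
\operatorname{Var}_{\pi_\beta}\varphi\le v:=\Gamma(\bar\beta)\,\mathcal E_{\rm flat}(\varphi)\qquad(\beta_0\le\beta\le\bar\beta).
$$

Let $\bar\varphi(\beta)$ be the mean of $\varphi$ under $\pi_\beta$. By (4), $|\bar\varphi(\beta_0)-\varphi(\emptyset)|\le\sqrt{2v}$. Since $0\le|S|\le L/2$,

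$$
|\bar\varphi'(\beta)|=|\operatorname{Cov}_{\pi_\beta}(\varphi,|S|)|\le\tfrac L4\sqrt v.
$$

The temperature interval has length at most $4L$. Throughout this interval, therefore,

$$
\sum_S\pi_\beta(S)[\varphi(S)-\varphi(\emptyset)]^2\le v+(\sqrt2+L^2)^2v\le4L^4v. \tag{5}
$$

Suppose that $\varphi(\emptyset)=0$ and $\varphi=1$ on $\mathcal A_k$. At $\beta=\bar\beta$, the left side of (5) is at least $\pi_{\bar\beta}(\mathcal A_k)$. This bounds $\kappa_k({\rm flat})$ from below. The first claim follows from (3) and $K(M+1)\le L^3/2$.

For the second claim, take $\bar\beta=\ln(2\rho)$ and $\Gamma=\Gamma(\bar\beta)$. We first show that every level $m$ has a temperature $\beta\in[\beta_0,\bar\beta]$ with

$$
\pi_\beta(|S|=m)\ge1/(L^3\Gamma). \tag{6}
$$

By (4), level $0$ is a most probable level at $\beta_0$, and level $M$ is one at $\bar\beta$. Choose the smallest $\beta$ in the interval at which some most probable level is at least $m$. By continuity, some most probable level there is also at most $m$. Each such level has probability at least $1/L$.

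If $m$ is one of them, (6) holds. Otherwise the indicator of $|S|\ge m$ has variance at least $L^{-2}$, while its form $\mathcal E_\beta$ is at most $L\pi_\beta(|S|=m)$. The definition of $\gamma_\beta$ then gives (6).

By (5) and (6), the average of $[\varphi-\varphi(\emptyset)]^2$ over any one level is at most $4L^7\Gamma^2\mathcal E_{\rm flat}(\varphi)$. The same bound therefore holds for the variance in the flat-histogram ensemble. The Dirichlet form of this walker is $\mathcal E_{\rm flat}/[K(M+1)]$, which proves the second claim. ∎

This also controls sampling errors. By the usual spectral bound, a stationary run of $N$ steps estimates each entry of the energy histogram with relative mean square error at most $2(M+1)t_{\rm flat}/N$.

### 4.3 Random sequences

**Theorem 7.** *Let $u\ge\ln L$ and $\Delta=C\sqrt{Lu}$, with $C$ sufficiently large. With probability at least $1-e^{-u}$, a random sequence has all of the following properties.*

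1. *The barrier satisfies $B\le\Delta$.*
2. *For every $0\le\beta\le2L$, the Metropolis relaxation time is at most $e^{(\beta+\ln L)\Delta}$.*
3. *For every $0\le\beta\le2L$ and $0\le k<M$, we have $\tau_k\le e^{(\beta+\ln L)\Delta}/\pi_\beta(\mathcal A_k)$.*
4. *The flat-histogram relaxation time satisfies $t_{\rm flat}\le(L\rho)^\Delta$.*

*Proof.* Proposition 3 and Theorem 5 give $\ln\Gamma(\beta)\le C(\beta+\ln L)\sqrt{Lu}$ for all $0\le\beta\le2L$. This proves (2), and Proposition 6 gives (3) and (4).

For the barrier, suppose $B\ge1$. There are a structure $S$ and a ground state $S_*$ that cannot be joined through structures with more than $|S|-B$ pairs. Let $\varphi$ be the indicator of the set reachable from $S$ in this way. For $\beta\ge0$,

$$
\operatorname{Var}_{\pi_\beta}\varphi\ge\pi_\beta(S)\pi_\beta(S_*)\ge3^{-L}\pi_\beta(S).
$$

At most $L3^L$ edges leave this set, and each has weight $e^{-\beta B}\pi_\beta(S)$. Thus $\gamma_\beta\ge e^{\beta B}/(L9^L)$. Taking $\beta=L$ gives $B\le C\sqrt{Lu}$. ∎

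## 5 Correlation between algorithmic and structural complexity

### 5.1 Low-lying degeneracies and the tunneling time

**Corollary 8.** *On the event of Theorem 7, after increasing $C$,*

$$
\rho\le\tau\le(L\rho)^\Delta. \tag{7}
$$

*Furthermore, for every $1\le k<M$,*

$$
\tau_k\le e^{(\ln L+L/k)\Delta},\qquad \tau\le\sigma_k\,e^{(\ln L+L/k)\Delta}. \tag{8}
$$

*Proof.* The lower bound is Lemma 4. For the upper bound in (7), take $\beta=\ln(2\rho)$ in part 3 of Theorem 7 and use (4).

For (8), take $\beta=2L/k$. The structures outside $\mathcal A_k$ have total Boltzmann weight at most $3^Le^{\beta M-2L}\le e^{\beta M}$. Hence $\pi_\beta(\mathcal A_k)\ge1/2$ and $\pi_\beta(\mathcal A_0)\ge1/(2\sigma_k)$. Apply part 3 to these two targets. ∎

Take $u=\ln L$, so that these statements hold with probability at least $1-1/L$. There are three consequences.

- The walker comes within $\varepsilon L$ of the ground-state energy in time $\exp[O(\sqrt L\ln^{3/2}L)]$. For $0<\eta<1/2$, it comes within $L^{1/2+\eta}$ in time $\exp[O(L^{1-\eta}\sqrt{\ln L})]$.
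- If $\rho$ is polynomial, as the data of [1] suggest for its first term, then $\ln\tau=O(\sqrt L\ln^{3/2}L)$.
- In all cases, $\ln\tau\le\ln\sigma_k+O(L^{3/4}\sqrt{\ln L})$ for $k=\lceil L^{3/4}\rceil<M$. An exponential tunneling time thus requires an extensive entropy jump within a subextensive energy window.

### 5.2 Hard instances with a small ratio

The upper bounds in (7) and (8) fail for general sequences. The example has two incompatible folds. One contains the ground state, while the other dominates the entropy at intermediate energies.

**Theorem 9.** *Let $R=A^{2n}C^nU^{2n}G^{6n}$, so that $L=11n$. For all sufficiently large $n$,*

$$
\rho=\frac{g(E_1)}{g(E_0)}=\max_m\frac{g_{m-1}}{g_m}=4n^2.
$$

*Nevertheless, for all $0\le k<n$ and all weights $w$, both $\tau_k$ and $\tau_k^{\rm rt}(w)$ are at least $(7/5)^{\lfloor n/4\rfloor}$.*

*Proof.* Every A–U pair crosses every C–G pair, so a nonempty structure uses only one type. Choosing the paired positions determines the structure. Thus $M=2n$, and for $m\ge1$,

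$$
g_m=p_m+q_m,\qquad p_m=\binom{2n}m^2,\qquad q_m=\binom nm\binom{6n}m.
$$

We have $p_{m-1}/p_m=[m/(2n-m+1)]^2\le4n^2$, with equality at $m=2n$. For $m\le n$ we have $q_{m-1}/q_m\le n$. The only remaining ratio is $g_n/g_{n+1}$. For large $n$,

$$
q_n\le(6^6/5^5)^n<15^n\le16^n/(2n+1)^2\le p_n,
$$

so $g_n/g_{n+1}\le2p_n/p_{n+1}\le8$. This proves the first statement.

Now put $m=\lfloor n/4\rfloor$. The inequality $(1-x)(6-x)\ge\frac75(2-x)^2$ holds on $[0,1/4]$. It gives

$$
\frac{q_m}{p_m}=\prod_{i=0}^{m-1}\frac{(n-i)(6n-i)}{(2n-i)^2}\ge(7/5)^m.
$$

Let $\varphi$ indicate the structures with at least $m$ A–U pairs. It vanishes at $\emptyset$ and equals one on $\mathcal A_k$. It changes across $mp_m$ edges, so $\kappa_k({\rm flat})\le mp_m/g_m$. Hence $K/\kappa_k({\rm flat})\ge q_m/p_m$. Equation (3) and Lemma 4 complete the proof. ∎

The ratio in this example has essentially the scaling reported as typical in [1]. It therefore cannot serve as a certificate that a given sequence is easy.

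### 5.3 Distribution of barrier heights

Incompatible folds also arise by chance in random sequences.

**Theorem 10.** *For uniformly random letters, sufficiently large $L$, and $C\sqrt{L\ln L}\le s\le L/500$,*

$$
e^{-300s}\le\mathbb P(B\ge s)\le e^{-s^2/(CL)}.
$$

*Proof.* The upper bound is part 1 of Theorem 7, with $u$ a small constant times $s^2/L$.

For the lower bound, put $n=\lceil100s\rceil$. Condition on

$$
R=X\,Y\,\bar X\,\bar Y\,V,
$$

where $X,Y$ have length $n$ and the bar denotes reverse complementation. This event has probability $16^{-n}$. Call a set of positions *free* if it meets at most one of $X,\bar X$ and at most one of $Y,\bar Y$. The letters on a free set remain independent and uniform.

Let $M(I)$ be the maximal number of pairs on $I$, and put $\mu=f(L)/L$. At $\beta=L$, the quantities $F_\beta(I)/L$ and $M(I)$ differ by at most $\ln3$. Apply Lemma 2 with $t=4\ln(L+1)$ and take a union bound. With conditional probability at least $1/2$,

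$$
\big|M(I)-\mu|I|\big|\le\epsilon:=C\sqrt{L\ln L} \tag{9}
$$

for every free union of at most three intervals.

Gadgil and Krishnapur [9] proved that, for $h=1$, the expected fraction of unpaired letters in a ground state converges to a limit greater than $0.03$. Increasing $h$ cannot lower this fraction. Thus $\mu\le0.485+(\ln3)/L\le0.49$ for large $L$.

Pair $X$ completely with $\bar X$, and fold $Y$ and $\bar YV$ optimally. By (9), the resulting structure has at least $n+\mu(L-2n)-2\epsilon$ pairs. Pairing $Y$ with $\bar Y$, and folding $\bar X$ and $X\cup V$, gives a second structure with the same lower bound.

Every $X$–$\bar X$ pair crosses every $Y$–$\bar Y$ pair. A given ground state therefore lacks one of these two types. Start from the structure just built with that type and follow any path to the ground state. When the last pair of that type is removed, the current structure $T$ contains neither type.

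We claim that $|T|\le\mu L+4\epsilon$. The *hull* of an interval is the smallest interval containing it and all its partners in $T$. Hulls are closed, because pairs do not cross. Suppose two disjoint intervals have no pair between them. Then at least one of their hulls avoids the other interval, since otherwise the two pairs responsible would cross.

Consequently, there is a closed interval containing one of $X,\bar X$ and avoiding the other, and there is a second one for $Y,\bar Y$. These two intervals and their complements partition the sequence into at most four closed sets. Each is free and is a union of at most three intervals. The claim follows from (9).

We conclude that

$$
B\ge(1-2\mu)n-6\epsilon\ge2s-6\epsilon\ge s,
$$

provided the constant in the theorem is large enough. This occurs with probability at least $\frac12 16^{-n}\ge e^{-300s}$. ∎

## 6 Conclusion and Outlook

The static and dynamic properties compared in [1] can be connected by inequalities. Pinching free energies bound the relaxation time of every sequence. For random sequences they are at most $L^{1/2+o(1)}$ at fixed temperature, which gives subexponential relaxation. At zero temperature the same estimate gives barriers of order at most $\sqrt{L\ln L}$. The only remaining source of exponential flat-histogram tunneling is an extensive entropy jump immediately above the ground state. For general sequences there is a further obstruction, which neither the degeneracy ratio detects nor optimized weights remove.

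Two static questions remain open. The first is whether $\sigma_k=e^{o(L)}$ for random sequences when $k=\lceil L^{3/4}\rceil$. By (8), this would make tunneling to the exact ground state unconditionally subexponential. The second is the true size of $\Pi^*_\beta$. Typical pinching energies appear numerically to be far smaller than $\sqrt L$ [8]. If $\Pi^*_\beta/(1+\beta^+)$ were polylogarithmic uniformly in $\beta$, and $\rho$ were polynomial, Theorem 5 and Proposition 6 would give a quasi-polynomial tunneling time.
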